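\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the volume formula\\ for generalized hyperbolic tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ushijima showed that the Murakami--Yano formula gives the volume of a hyperbolic
tetrahedron whose vertices are finite, ideal or truncated. We give a short proof in which
every calculation is displayed. It has two ingredients. The first is a single linear
equation, which produces the two critical points in the formula together with the
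derivatives required by Schl\"afli's formula. The second is a homothety of the projective
model, which shrinks the tetrahedron to a point and treats all types of vertices at once.
\end{abstract}

{\small
\noindent\textbf{Keywords:} hyperbolic tetrahedron, truncation, dilogarithm, Schl\"afli's formula.

\noindent\textbf{Mathematics Subject Classification:} Primary 52A38; secondary 51M09.}

\section{Introduction}

The six dihedral angles of a hyperbolic tetrahedron determine it, and it is an old problem
to express its volume through them. Lobachevsky solved the problem for orthoschemes. For
arbitrary tetrahedra, a formula in dilogarithms was found by Y.~Cho and H.~Kim \cite{CK},
and a symmetric one by J.~Murakami and M.~Yano \cite{MY}, who proved theirs by reduction to
\cite{CK}. Y.~Mohanty \cite{Mo}, and P.~Doyle and G.~Leibon \cite{DL}, explained these
formulae by scissors congruences with ideal octahedra. D.~Derevnin and A.~Mednykh \cite{DM}
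gave an integral version for compact tetrahedra.

A vertex may also lie beyond the sphere at infinity, in which case it is cut off by its
polar plane. R.~Kellerhals \cite{Ke} treated truncated orthoschemes, and A.~Ushijima
\cite{Us} extended the Murakami--Yano formula to all generalized tetrahedra. A still wider
class is studied in \cite{BY}. Ushijima's proof is the simplest one known to us (see also
the survey \cite{AM}). It compares the derivative of the formula with Schl\"afli's
differential formula, and its weight rests on two assertions. One is that two explicit
numbers $z_1,z_2$ are critical points of a function $U$. The other is that a quotient of
eight factors, evaluated at $z_1$ and $z_2$, gives the length of an edge. Both are
identities in six variables and a square root, and they are left to direct calculation,
as are their spherical counterparts in \cite{Mu}. The different types of vertices are then
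joined by an appeal to analyticity. This step needs care, because the derivative of the
volume is unbounded near an ideal vertex.

We keep Ushijima's idea of comparing derivatives and replace both steps. Instead of
substituting $z_1$ and $z_2$ into anything, we start from an edge and write down one linear
equation, (\ref{eq:key}) below. Adding a multiple of its conjugate to a multiple of itself
yields $z_1$ and $z_2$, and its two real components are the two assertions above
(Section~\ref{sec:linear}). We then integrate along a homothety (Section~\ref{sec:shrink}).
As a result we need no characterization of the possible dihedral angles, no connectedness
of the space of tetrahedra, no analytic continuation, and no previously known volume.
Beyond textbook facts, the only result quoted is Schl\"afli's formula for compact polyhedra.

\subsubsection*{The volume formula}

Let $T$ be a generalized tetrahedron (Definition~\ref{df:T}). Number its faces $1,2,3,4$,
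and let $A,B,C,D,E,F$ be the dihedral angles between the pairs of faces
$12,13,23,34,24,14$. The Gram matrix
\[
G=\begin{pmatrix}
1&-\cos A&-\cos B&-\cos F\\
-\cos A&1&-\cos C&-\cos E\\
-\cos B&-\cos C&1&-\cos D\\
-\cos F&-\cos E&-\cos D&1
\end{pmatrix}
\]
has negative determinant. We put $\delta=\sqrt{-\det G}>0$ and read $\sqrt{\det G}$ as
$\I\delta$, where $\I=\sqrt{-1}$. With $a=\exp\I A,\dots,f=\exp\I F$, let
\begin{gather*}
S=\sin A\sin D+\sin B\sin E+\sin C\sin F,\\
q=ad+be+cf+abf+ace+bcd+def+abcdef,\\
z_1=-2\,\frac{S-\I\delta}{q},\qquad z_2=-2\,\frac{S+\I\delta}{q}.
\end{gather*}
For $|z|\le1$ let $\li(z)=\sum_{n\ge1}z^n/n^2$ and
\begin{align*}
U(z,T)=\tfrac12\bigl\{&\li(z)+\li(abdez)+\li(acdfz)+\li(bcefz)\\
&-\li(-abcz)-\li(-aefz)-\li(-bdfz)-\li(-cdez)\bigr\}.
\end{align*}

\begin{thm}[{\cite[Theorem 1.1]{Us}}]\label{thm:main}
For every generalized tetrahedron $T$ we have $q\neq0$, $|z_1|=|z_2|=1$ and
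\begin{equation}\label{eq:main}
\vol(T)=\tfrac12\,\Im\bigl(U(z_1,T)-U(z_2,T)\bigr).
\end{equation}
\end{thm}

\section{Preliminaries}\label{sec:pre}

We use the projective model of $\mathbb H^3$, the open unit ball of $\mathbb R^3$ with
volume element $(1-|x|^2)^{-2}\dd x$. A point $x\in\mathbb R^3$ lifts to $\hat x=(1,x)$ in
the Lorentzian space with inner product $\langle(s,x),(s',x')\rangle=-ss'+x\cdot x'$.
A point $v$ is \emph{finite}, \emph{ideal} or \emph{ultraideal} according as $|v|<1$,
$|v|=1$ or $|v|>1$. The polar plane $\{v\cdot x=1\}$ of an ultraideal point $v$ is
perpendicular to every hyperbolic plane whose extension contains $v$.

\begin{df}\label{df:T}
Let $\Delta\subset\mathbb R^3$ be a Euclidean tetrahedron with vertices $v_1,\dots,v_4$ such that
\begin{enumerate}
\item[(i)] the interior of each edge meets the closed unit ball;
\item[(ii)] $v_j\cdot v_k\le1$ for $j\ne k$.
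\end{enumerate}
The \emph{generalized tetrahedron} defined by $\Delta$ is
$T=\{x\in\Delta\mid v_j\cdot x\le1\text{ for }j=1,\dots,4\}$.
We call $T$ \emph{generic} if no $v_j$ is ideal, each edge meets the open ball, and the
inequalities (ii) are strict.
\end{df}

Condition (ii) says that the polar plane of an ultraideal vertex separates it from the
other vertices, so that truncation removes a pyramid. By (ii), the inequality
$v_j\cdot x\le1$ holds on all of $\Delta$ when $|v_j|\le1$. Thus $T$ is $\Delta$ truncated
at its ultraideal vertices, and the definition covers all the tetrahedra of \cite{Us},
including those with zero dihedral angles. Writing $x\in\Delta$ as a convex combination
of the vertices, we get
\begin{equation}\label{eq:max}
|x|^2\le\max_j v_j\cdot x\qquad(x\in\Delta),
\end{equation}
so $T$ lies in the closed ball.

Let the $k$-th face, opposite to $v_k$, lie in the plane $n_k\cdot x=h_k$, where $n_k$ is
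the outward Euclidean unit normal. By (i) we have $|h_k|<1$. The outward Lorentzian unit
normals $u_k=(h_k,n_k)/\sqrt{1-h_k^2}$ form a basis, and $G=(\langle u_j,u_k\rangle)$;
hence $\det G<0$. The dual basis consists of negative multiples of the $\hat v_k$, and its
Gram matrix is $G^{-1}$. Therefore the cofactors of $G$ are
\begin{equation}\label{eq:dual}
c_{jk}=-r_jr_k\langle\hat v_j,\hat v_k\rangle=r_jr_k\,(1-v_j\cdot v_k)
\quad\text{for some } r_1,\dots,r_4>0 .
\end{equation}
In particular, if $T$ is generic then $c_{kk}\ne0$ for all $k$, and $c_{34}>0$. Put
\begin{align*}
g(\theta,\sigma,\tau)&=\cos^2\theta+\cos^2\sigma+\cos^2\tau+2\cos\theta\cos\sigma\cos\tau-1\\
&=\bigl(\cos\theta+\cos(\sigma+\tau)\bigr)\bigl(\cos\theta+\cos(\sigma-\tau)\bigr).
\end{align*}
Expanding $3\times3$ determinants gives
\begin{equation}\label{eq:cof}
\begin{gathered}
c_{11}=-g(D,C,E),\quad c_{22}=-g(D,B,F),\quad c_{33}=-g(A,E,F),\quad c_{44}=-g(A,B,C),\\
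c_{34}=\sin^2\!A\cos D+\cos B\cos F+\cos C\cos E+\cos A\,(\cos B\cos E+\cos C\cos F).
\end{gathered}
\end{equation}
Jacobi's identity $c_{33}c_{44}-c_{34}^2=(G_{11}G_{22}-G_{12}^2)\det G$ for the entries and
cofactors of a symmetric $4\times4$ matrix \cite[Theorem 2.5.1]{Pr} becomes
\begin{equation}\label{eq:jacobi}
c_{34}^2-c_{33}c_{44}=\delta^2\sin^2\!A .
\end{equation}

The next proposition is well known (compare \cite{AM,Us}); we prove it for completeness.

\begin{prop}\label{prop:generic}
Let $T$ be generic.
\begin{enumerate}
\item[\rm(1)] The pyramids $K_j=\{x\in\Delta\mid v_j\cdot x\ge1\}$ at the ultraideal
vertices are pairwise disjoint, and $T$ is a compact polyhedron in $\mathbb H^3$.
\item[\rm(2)] The length $l$ of the edge of $T$ on the line $v_3v_4$, whose dihedral angle
is $A$, is given by
\[
2l=\log\left|\frac{c_{34}+\delta\sin A}{c_{34}-\delta\sin A}\right| .
\]
\end{enumerate}
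\end{prop}

\begin{proof}
(1) Let $v_j,v_k$ be ultraideal, and let $p$ be the point of the edge $v_jv_k$ nearest to
the origin. Then $p\cdot v_j=p\cdot v_k=|p|^2<1$, and $p\cdot v_m<1$ for the other two
vertices by (ii). So $p\cdot x<1$ on $\Delta$, whereas $p\cdot x\ge1$ on $K_j\cap K_k$.
Hence $K_j\cap K_k$ is empty. Suppose that a convex combination $x=\sum\lambda_jv_j$ lies in
$T$ and $|x|=1$. Whenever $\lambda_j>0$ we have $v_j\cdot x=1$, so $v_j$ is ultraideal and
$x\in K_j$. There is thus only one such $j$, and $x=v_j$, which is absurd.

(2) Parametrize the geodesic by arc length as $\exp(s)\,m_++\exp(-s)\,m_-$, where $m_\pm$
are null vectors with $\langle m_+,m_-\rangle=-\frac12$. Write
$r_k\hat v_k=x_km_++y_km_-$ for $k=3,4$. By (\ref{eq:dual}) we have $c_{kk}=x_ky_k$ and
$2c_{34}=x_3y_4+x_4y_3$, so by (\ref{eq:jacobi}) the numbers $x_3y_4$ and $x_4y_3$ are
$c_{34}\pm\delta\sin A$ in some order. The end of the edge at $v_k$ is represented by
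$x_km_++y_km_-$ if $v_k$ is finite, and by the orthogonal vector $x_km_+-y_km_-$ if $v_k$
is ultraideal. Either way its parameter is $\frac12\log|x_k/y_k|$. Thus
$2l=\pm\log|x_3y_4/(x_4y_3)|$, and $c_{34}>0$ determines the sign.
\end{proof}

\section{A linear equation for the critical points}\label{sec:linear}

For $|z|=1$ we regard $W(z)=\Im U(z,T)$ as a function of seven independent real variables,
namely $\arg z$ and the six angles.

\begin{thm}\label{thm:linear}
Let $T$ be generic. Then $q\ne0$ and $|z_1|=|z_2|=1$. The function $W$ is smooth near
$(z_1,T)$ and $(z_2,T)$, and
\[
\frac{\partial W}{\partial\arg z}(z_1)=\frac{\partial W}{\partial\arg z}(z_2)=0,\qquad
\frac{\partial W}{\partial A}(z_1)-\frac{\partial W}{\partial A}(z_2)=-l .
\]
\end{thm}

\begin{proof}
As $T$ is generic, all six angles lie in $(0,\pi)$. Put
\[
\sigma_0=\tfrac{B+C+E+F}2,\quad \sigma_1=\tfrac{B+C-E-F}2,\quad
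\sigma_2=\tfrac{B-C-E+F}2,\quad \sigma_3=\tfrac{B-C+E-F}2,
\]
and
\[
p_k=\cos\sigma_k,\qquad P=p_1+ap_0,\qquad Q=p_3+ap_2 .
\]
The sums and differences of the $\sigma_k$ are as follows, the sum being listed first:
\[
\begin{array}{l@{\qquad}l}
\sigma_0\pm\sigma_1=B+C,\ E+F; & \sigma_3\pm\sigma_2=B-C,\ E-F;\\
\sigma_0\pm\sigma_2=B+F,\ C+E; & \sigma_1\pm\sigma_3=B-F,\ C-E;\\
\sigma_0\pm\sigma_3=B+E,\ C+F; & \sigma_1\pm\sigma_2=B-E,\ C-F.
\end{array}
\]
Let $\alpha=|Q|^2-\sin^2\!A=g(A,\sigma_3,\sigma_2)$ and
$\beta=|P|^2-\sin^2\!A=g(A,\sigma_0,\sigma_1)$. The first two rows and the factorization of
$g$ give
\begin{equation}\label{eq:products}
\alpha\beta=c_{33}c_{44}\ne0,\qquad
g(D,\sigma_0,\sigma_2)\,g(D,\sigma_1,\sigma_3)=c_{11}c_{22}\ne0 .
\end{equation}
Since $2p_jp_k=\cos(\sigma_j+\sigma_k)+\cos(\sigma_j-\sigma_k)$, the last two rows give
\begin{align*}
Q\bar P&=(p_0p_2+p_1p_3)+(p_1p_2+p_0p_3)\cos A+\I\,(p_1p_2-p_0p_3)\sin A\\
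&=(\cos B\cos F+\cos C\cos E)+(\cos B\cos E+\cos C\cos F)\cos A\\
&\qquad+\I\,(\sin B\sin E+\sin C\sin F)\sin A .
\end{align*}
Also $2p_k\exp\I\sigma_0$ equals $1+bcef$, $bc+ef$, $bf+ce$, $be+cf$ for $k=0,1,2,3$.
By (\ref{eq:cof}) and the definitions of $S$ and $q$, these facts read
\begin{equation}\label{eq:PQ}
Q\bar P+d\sin^2\!A=c_{34}+\I S\sin A,\qquad 2(Q+dP)\exp\I\sigma_0=q .
\end{equation}

\emph{The equation.} For real $w$, (\ref{eq:PQ}) shows that
\[
|P-wQ|^2-\sin^2\!A\,|1+w\bar d|^2=\alpha w^2-2c_{34}w+\beta .
\]
By (\ref{eq:jacobi}) and (\ref{eq:products}), this quadratic has the nonzero real roots
\[
w_1=(c_{34}-\delta\sin A)/\alpha,\qquad w_2=(c_{34}+\delta\sin A)/\alpha .
\]
Fix $j\in\{1,2\}$ and let $w=w_j$. Since $d$ is not real, $1+w\bar d\ne0$. Hence there is a
number $\xi=\exp\I x$, with $x$ real, such that
\begin{equation}\label{eq:key}
\boxed{\,P-wQ=\I\sin A\;\bar\xi\,(1+w\bar d)\,.}
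\end{equation}

\emph{Its solution is $z_j$.} Multiply (\ref{eq:key}) by $d\xi$, and its conjugate by
$\I Q/\sin A$:
\[
\xi\,(dP-wdQ)=\I\sin A\,(d+w),\qquad
\xi\,(Q+wdQ)=\frac{\I}{\sin A}\bigl(Q\bar P-w|Q|^2\bigr).
\]
Adding the two and using (\ref{eq:PQ}), we obtain
\[
\xi\,(Q+dP)=\frac{\I}{\sin A}\bigl(c_{34}+\I S\sin A-\alpha w\bigr)=-S\pm\I\delta ,
\]
with the upper sign for $j=1$. The left side is $\frac12q\exp\I(x-\sigma_0)$. Therefore
$q\ne0$ and
\[
z_j=\exp\I(x-\sigma_0).
\]

\emph{Its components give the derivatives.} For real $y$ we have
$\I\sin A\exp(-\I y)=a\cos y-\cos(y+A)$. Apply this with $y=x$ and $y=x+D$, and compare the
coefficients of $1$ and $a$ in (\ref{eq:key}):
\begin{equation}\label{eq:real}
p_1+\cos(x+A)=w\,\bigl(p_3-\cos(x+A+D)\bigr),\qquad
p_0-\cos x=w\,\bigl(p_2+\cos(x+D)\bigr).
\end{equation}
No side of these equations is zero. Indeed, as $w\neq0$, we would otherwise have
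$D\equiv\pi\pm\sigma_1\pm\sigma_3$ or $D\equiv\pi\pm\sigma_0\pm\sigma_2$ modulo $2\pi$ for
some choice of signs, contrary to (\ref{eq:products}). Now the identity
$|1\pm\exp\I(y+\sigma)|\,|1\pm\exp\I(y-\sigma)|=2|\cos\sigma\pm\cos y|$ shows that, at $z=z_j$,
\begin{align*}
\varphi&:=|(1+abcz)(1+aefz)|=2|p_1+\cos(x+A)|,\\
\psi&:=|(1-abdez)(1-acdfz)|=2|p_3-\cos(x+A+D)|,\\
\varphi'&:=|(1+bdfz)(1+cdez)|=2|p_2+\cos(x+D)|,\\
\psi'&:=|(1-z)(1-bcefz)|=2|p_0-\cos x| .
\end{align*}
These four numbers are nonzero, and (\ref{eq:real}) says that
$\varphi/\psi=|w_j|=\psi'/\varphi'$. The function $\Im\li(\exp\I\theta)$ is smooth where
$\exp\I\theta\ne1$, with derivative $-\log|1-\exp\I\theta|$. So $W$ is smooth near
$(z_j,T)$, and there
\[
\frac{\partial W}{\partial\arg z}(z_j)=\frac12\log\frac{\varphi\varphi'}{\psi\psi'}=0,\qquad
\frac{\partial W}{\partial A}(z_j)=\frac12\log\frac{\varphi}{\psi}=\frac12\log|w_j| .
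\]
Finally, $\frac12\log|w_1/w_2|=-l$ by Proposition~\ref{prop:generic}(2).
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Up to a common factor, $w_1$ and $w_2$ are the two values of $\lambda$ for which
$\lambda r_3\hat v_3-r_4\hat v_4$ is null. So (\ref{eq:key}) matches the two critical points
with the two ideal ends of the geodesic that carries the edge.
\item Up to signs and order, the $\sigma_k$ are the Regge transform of $(-B,C,E,F)$. The
role of this symmetry in the volume formula is known from \cite{MY,Mo,DL}. Equation
(\ref{eq:key}) makes $z$ a M\"obius function of $w$; D.~Rudenko \cite{Ru} obtained a
projective equivalence between the angle data and the length data of a tetrahedron by
algebraic geometry. None of these results is used here.
\end{enumerate}

\section{Schl\"afli's differential formula and the shrinking of a generalized tetrahedron}
\label{sec:shrink}

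We use Schl\"afli's formula in its classical form.

\begin{thm}[see \cite{Mi}]\label{thm:schlafli}
In a smooth family of compact convex polyhedra in $\mathbb H^3$ of fixed combinatorial
type, with edge lengths $l_\nu$ and dihedral angles $\theta_\nu$, the volume satisfies
$\dd\vol=-\frac12\sum_\nu l_\nu\,\dd\theta_\nu$.
\end{thm}

Let $T$ be any generalized tetrahedron, defined by $\Delta$. For $0<t\le1$ the tetrahedron
$t\Delta$ again satisfies (i) and (ii), and so defines a generalized tetrahedron $T_t$.
It is generic unless $t=1$ or $t|v_j|=1$ for some $j$, that is, for all but at most five
values of $t$. (Such homotheties are also used by G.~Belletti \cite{Be}.)

\begin{prop}\label{prop:cont}
The function $\vol(T_t)$, extended by $0$ at $t=0$, is finite and continuous on $[0,1]$.
\end{prop}

\begin{proof}
The substitution $x=ty$ gives $\vol(T_t)=\int_\Delta\rho_t(y)\,\dd y$, where
\[
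\rho_t(y)=\frac{t^3}{(1-t^2|y|^2)^2}\quad\text{if } t^2\max_j v_j\cdot y<1,
\qquad \rho_t(y)=0\quad\text{otherwise.}
\]
By (\ref{eq:max}), $\rho_t(y)$ is continuous in $t$ at a given $t_0\in[0,1]$ for all
$y\in\Delta$ outside the planes $t_0^2\,v_j\cdot y=1$. It remains to dominate $\rho_t$ by an
integrable function. Put $M(y)=\max\{1,v_1\cdot y,\dots,v_4\cdot y\}$. Then $M\ge|y|^2$ on
$\Delta$, and $t^2\le1/M$ wherever $\rho_t\neq0$. Hence
\[
\rho_t(y)\le M^2\,(M-|y|^2)^{-2}.
\]
Divide $\Delta$ into at most five convex polytopes on which $M$ is affine. On each of them
the nonnegative function $M-|y|^2$ has the form $R^2-|y-y_0|^2$. So the integral of
$(M-|y|^2)^{-2}$ over this polytope is $1/R$ times the hyperbolic volume of a similar
polytope lying in the closed unit ball. A polytope with finite or ideal vertices has finite
volume, and $M$ is bounded, so dominated convergence applies.
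\end{proof}

\section{Proof of the volume formula}

The Gram matrix of $T_t$ has the entries
\[
\frac{n_j\cdot n_k-t^2h_jh_k}{\sqrt{(1-t^2h_j^2)(1-t^2h_k^2)}} .
\]
Hence the six angles, and with them $S$, $q$ and $\delta$, are continuous functions of
$t\in[0,1]$, smooth on $(0,1)$. For $t>0$ we have $\delta>0$. At $t=0$ we get the Gram
matrix of four vectors of $\mathbb R^3$ and the Euclidean dihedral angles of $\Delta$, so
$\delta=0$ and $S>0$. By Theorem~\ref{thm:linear}, $|q|^2=4(S^2+\delta^2)$ whenever $T_t$ is
generic, and by continuity this holds on all of $[0,1]$. Thus $q$ never vanishes, $z_1$ and
$z_2$ move continuously on the unit circle, and $z_1=z_2$ at $t=0$. Since $\li$ is
continuous on the circle, the right side $\mathcal V(t)$ of (\ref{eq:main}), formed from the
angles at time $t$, is continuous on $[0,1]$, and $\mathcal V(0)=0$.

Consider an open interval on which $T_t$ is generic. Let $\theta_1,\dots,\theta_6$ be the
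six angles and $l_1,\dots,l_6$ the lengths of the corresponding edges. Renumbering the faces
leaves $\delta$, $S$, $q$ and $U$ unchanged, so Theorem~\ref{thm:linear} applies to every
edge. By the chain rule,
\[
\frac{\dd\mathcal V}{\dd t}=-\frac12\sum_{\nu=1}^6 l_\nu\frac{\dd\theta_\nu}{\dd t}.
\]
By Proposition~\ref{prop:generic}(1), the $T_t$ form on this interval a smooth family of
compact polyhedra of fixed combinatorial type. The edges created by truncation have the
constant angle $\pi/2$. So Theorem~\ref{thm:schlafli} gives the same expression for
$\dd\vol(T_t)/\dd t$.

Consequently $\vol(T_t)-\mathcal V(t)$ has derivative zero outside a finite set. By
Proposition~\ref{prop:cont} it is continuous on $[0,1]$ and vanishes at $t=0$. It therefore
vanishes at $t=1$, which proves Theorem~\ref{thm:main}.\hfill$\square$

\appendix
\section{The right-angled ideal octahedron}

If $\Delta$ is regular with all edges tangent to the unit sphere, then $T$ is the
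right-angled ideal octahedron and all six angles are $0$. Here $S=0$, $q=8$, $\delta=4$,
$(z_1,z_2)=(\I,-\I)$ and $U(z,T)=2\li(z)-2\li(-z)$. Theorem~\ref{thm:main} gives
\[
\vol(T)=4\,\Im\li(\I)=3.66386\ldots
\]
In \cite{Us} this value is computed separately and fixes the constant of integration. Here
it is a consequence of the theorem.

\begin{thebibliography}{MY}

\bibitem[AM]{AM} N.~Abrosimov and A.~Mednykh,
\emph{Volumes of polytopes in spaces of constant curvature}, arXiv:1302.4919.

\bibitem[Be]{Be} G.~Belletti,
\emph{The maximum volume of hyperbolic polyhedra}, arXiv:2002.00174.

\bibitem[BY]{BY} G.~Belletti and T.~Yang,
\emph{Asymptotics of quantum $6j$-symbols and generalized hyperbolic tetrahedra},
arXiv:2308.13864.

\bibitem[CK]{CK} Y.~Cho and H.~Kim,
\emph{On the volume formula for hyperbolic tetrahedra},
Discrete Comput. Geom. \textbf{22} (1999), 347--366.

\bibitem[DM]{DM} D.~A.~Derevnin and A.~D.~Mednykh,
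\emph{A formula for the volume of a hyperbolic tetrahedron},
Russian Math. Surveys \textbf{60} (2005), 346--348.

\bibitem[DL]{DL} P.~Doyle and G.~Leibon,
\emph{23040 symmetries of hyperbolic tetrahedra}, arXiv:math/0309187.

\bibitem[Ke]{Ke} R.~Kellerhals,
\emph{On the volume of hyperbolic polyhedra}, Math. Ann. \textbf{285} (1989), 541--569.

\bibitem[Mi]{Mi} J.~Milnor,
\emph{The Schl\"afli differential equality}, in: Collected Papers, Vol.~1,
Publish or Perish, Houston, 1994, 281--295.

\bibitem[Mo]{Mo} Y.~Mohanty,
\emph{The Regge symmetry is a scissors congruence in hyperbolic space}, arXiv:math/0301318.

\bibitem[Mu]{Mu} J.~Murakami,
\emph{Volume formulas for a spherical tetrahedron}, arXiv:1011.2584.

\bibitem[MY]{MY} J.~Murakami and M.~Yano,
\emph{On the volume of a hyperbolic and spherical tetrahedron},
Comm. Anal. Geom. \textbf{13} (2005), 379--400.

\bibitem[Pr]{Pr} V.~V.~Prasolov,
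\emph{Problems and Theorems in Linear Algebra}, Amer. Math. Soc., Providence, 1994.

\bibitem[Ru]{Ru} D.~Rudenko,
\emph{Rational elliptic surfaces and the trigonometry of tetrahedra}, arXiv:1908.01141.

\bibitem[Us]{Us} A.~Ushijima,
\emph{A volume formula for generalized hyperbolic tetrahedra}, in: Non-Euclidean Geometries,
Math. Appl. \textbf{581}, Springer, New York, 2006, 249--265; arXiv:math/0309216.

\end{thebibliography}

\end{document}
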